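\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\hyp}{\alg_h}
\newcommand{\para}{\alg_p}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\HS}{\mathcal{C}_2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Sharp distance estimates and hyperreflexivity for the translation-dilation algebras}
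\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levene and Power proved that the hyperbolic algebra $\hyp$, generated by the multiplication and dilation semigroups on $L^2(\R)$, is reflexive. We obtain a sharp quantitative form of their theorem. If $T$ has Hilbert-Schmidt norm at most $N\geq1$ and $\|P^\perp TP\|\leq1$ for every invariant projection $P$, then $\dist(T,\hyp)\leq35\log(eN)$, and this order of growth is attained. We also show that every unitary representation of the $ax+b$ group gives a reflexive semigroup algebra, and determine exactly which of these algebras are hyperreflexive. In particular, no finite ampliation of $\hyp$ is hyperreflexive. The same holds for the parabolic algebra.
\end{abstract}

\section{Introduction}

We determine how well the distance to the hyperbolic algebra is controlled by its invariant subspaces. Define unitary operators on $L^2(\R)$ by
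\[ M_\lambda f(x)=e^{i\lambda x}f(x),\qquad V_tf(x)=e^{t/2}f(e^tx). \]
The hyperbolic algebra $\hyp$ is the weak-star closed algebra generated by these operators for $\lambda,t\geq0$. Katavolos and Power~\cite{KP2} found its invariant subspaces, among which are those of the families
\[ \calL_M=\{L^2[-a,b]\mid a,b\in[0,\infty]\},\qquad
\calL_S=\{|x|^{is}H^2(\R)\mid s\in\R\}. \]
Levene and Power~\cite{LP} proved that $\hyp=\Alg(\calL_M\cup\calL_S)$, so that $\hyp$ is reflexive.

The model for that theorem was the reflexivity of the parabolic algebra $\para$, which is generated by the $M_\lambda$, $\lambda\geq0$, and the right translations~\cite{KP1}. Reflexivity has since been proved for the algebra generated by all three semigroups~\cite{KaP1}, for the parabolic algebra on $L^p(\R)$~\cite{Ka}, and for the regular representation of the discrete Heisenberg semigroup~\cite{AKT}, while it fails for a representation of $SL_2(\R_+)$~\cite{Le}. For recent work on the structure of $\para$, see~\cite{KaP2} and~\cite{Qin}. We know of no earlier result deciding whether $\hyp$ or $\para$ satisfies a distance estimate.

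Identify subspaces with their projections. For a set $\calL$ of subspaces and a unital weak-star closed algebra $\alg$, write
\[ \beta(T,\calL)=\sup_{P\in\calL}\|P^\perp TP\|,\qquad
\beta_k(T,\alg)=\beta(T^{(k)},\Lat\alg^{(k)}), \]
where $T^{(k)}$ is the direct sum of $k$ copies of $T$. These quantities $\beta_k(T,\alg)$ increase with $k$ and are bounded by $\dist(T,\alg)$. Reflexivity says that the distance vanishes when $\beta_1$ does. The algebra is \emph{$k$-hyperreflexive}~\cite{KlP} if the distance is bounded by a constant multiple of $\beta_k$, and \emph{hyperreflexive} if this holds for $k=1$. Nest algebras~\cite{Ar} and the analytic Toeplitz algebra~\cite{Da} are hyperreflexive, but there are CSL algebras which are not~\cite{DP}.

Our first main result, Theorem~\ref{thm:sharp}, is that every Hilbert-Schmidt operator $T$ satisfies
\begin{equation}\label{eq:main}
\dist(T,\hyp)\leq35\,\beta\log\frac{e\|T\|_2}{\beta},\qquad\text{where }\beta=\beta(T,\calL_M\cup\calL_S),
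\end{equation}
and that the logarithm is of the right order even if all of $\Lat\hyp$ is used. The right side is read as $0$ when $\beta=0$, and this case gives the theorem of Levene and Power.

The second concerns an arbitrary unitary representation $\pi$ of the connected $ax+b$ group on a separable Hilbert space. This is a pair of strongly continuous unitary groups with $V^\pi_tM^\pi_\lambda V^\pi_{-t}=M^\pi_{e^t\lambda}$. Let $\alg_\pi$ be the weak-star closed algebra which they generate for $\lambda,t\geq0$. By the Gelfand-Naimark classification (see~\cite{Fo}),
\begin{equation}\label{eq:decomp}
\pi\cong\pi_+^{(m_+)}\oplus\pi_-^{(m_-)}\oplus\pi_0,\qquad 0\leq m_\pm\leq\infty,
\end{equation}
where $\pi_\pm$ is the restriction of $(M_\lambda,V_t)$ to $L^2(\R_\pm)$ and $M_\lambda^{\pi_0}=I$ for all $\lambda$. Thus $\hyp$ is the algebra of $\pi_+\oplus\pi_-$. In Theorem~\ref{thm:class} we show that $\alg_\pi$ is always reflexive and that, for each $k\geq1$,
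\[ \alg_\pi\text{ is $k$-hyperreflexive}\iff\min(m_+,m_-)\in\{0,\infty\}. \]
Here reflexivity and the sufficiency of the condition follow fairly quickly from known results, and the work lies in the necessity. We first show that $\para$ is not $k$-hyperreflexive for any $k$, and then recover $\para$ from $\alg_\pi$ by magnifying a neighbourhood of the point $x=1$.

Throughout, $C$ and $c$ denote positive absolute constants which may change from line to line.

\section{Hilbert-Schmidt operators near $\hyp$}\label{sec:upper}

Let $\calH=L^2(\R,du)$. We identify $L^2(\R)$ with $\calH\oplus\calH$ by means of $f_\pm(u)=e^{u/2}f(\pm e^u)$. Then $V_t=S_t\oplus S_t$, where $S_tf(u)=f(u+t)$. We write $S_t=e^{itD}$ with $D=-i\,d/du$, and $\alpha_t(X)=S_tXS_{-t}$.

Let $\Pi_J$ be the projection of $\calH$ onto $L^2(J)$, and let $\calT$ be the algebra of the nest $\{\Pi_{(-\infty,a]}\}$. Then $\hyp\subseteq\Alg\calL_M=\calT\oplus\calT$. For a block diagonal operator $T=T_+\oplus T_-$, define $F_T\in L^\infty(\R;B(\calH))$ by
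\[ F_T(\pm e^w)=\alpha_w(T_\pm),\qquad w\in\R. \]
Let $\calB$ be the set of block diagonal $T$ for which $F_T\in H^\infty(\R;B(\calH))$, the Hardy space of the upper half-plane. This is a unital weak-star closed algebra. If $T=V_t$ then $F_T$ is constant, and if $T=M_\lambda$ then $F_T(x)$ is multiplication by $\exp(i\lambda xe^u)$. Hence $\hyp\subseteq\calB$.

We shall approximate first from $\calB$, then regain control of the Hilbert-Schmidt norm, and finally truncate. The first step is an Arveson type estimate for $\calB$.

\begin{lemma}\label{lem:nehari}
If $T$ is block diagonal, then there is $B\in\calB$ with $\|T-B\|\leq\beta(T,\calL_S)$.
\end{lemma}

\begin{proof}
Write elements of $L^2(\R)\otimes\calH$ as pairs of functions $f_\pm(w,u)$, using logarithmic coordinates in the first factor. Define a unitary $U$ from this space onto $L^2(\R,ds;L^2(\R))$ by
\[ (Uf)(s)_\pm(y)=\frac1{\sqrt{2\pi}}\int e^{isw}f_\pm(w,y-w)\,dw
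=\frac{e^{isy}}{\sqrt{2\pi}}\int e^{-isu}f_\pm(y-u,u)\,du. \]
The first formula shows that $U$ carries multiplication by $F_T$ to the operator acting as $T$ in every fibre. The second expresses $U$ as the map $f(\cdot,u)\mapsto V_{-u}f(\cdot,u)$, followed by the Fourier transform in $u$, followed by multiplication by $|x|^{is}$. Since $V_{-u}H^2(\R)=H^2(\R)$, we see that $U$ maps $H^2(\R)\otimes\calH$ onto $\int^\oplus|x|^{is}H^2(\R)\,ds$. So the Hankel operator with symbol $F_T$ has norm at most $\beta(T,\calL_S)$.

By the Nehari-Page theorem~\cite{Pa}, this norm is the distance from $F_T$ to $H^\infty(\R;B(\calH))$, and the distance is attained. Thus the set of $G\in H^\infty(\R;B(\calH))$ with $\|F_T-G\|_\infty\leq\beta(T,\calL_S)$ is nonempty. It is convex, weak-star compact, and invariant under the commuting weak-star continuous maps $G(x)\mapsto\alpha_{-t}(G(e^tx))$, since these fix $F_T$. By the Markov-Kakutani theorem it contains a common fixed point $G$. Each of the functions $w\mapsto\alpha_{-w}(G(\pm e^w))$ is then almost everywhere equal to a constant $B_\pm$, so $G=F_B$ with $B\in\calB$.
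\end{proof}

\begin{lemma}\label{lem:major}
Let $H=H_+\oplus H_-$ be a positive Hilbert-Schmidt operator. Then there is $Z\in\calB$ with $\re Z\geq H$ and $\|Z\|_2\leq3\|H\|_2$.
\end{lemma}

\begin{proof}
On the Hilbert space $\HS(\calH)$ of Hilbert-Schmidt operators, $\alpha_t=e^{it\Lambda}$ is a unitary group. After a Fourier transform $\Lambda$ multiplies a kernel $k(\xi,\eta)$ by $\xi-\eta$, so $\ker\Lambda=0$. The conjugate-linear isometry $X\mapsto X^*$ commutes with $\alpha_t$, and so interchanges the positive and negative spectral subspaces of $\Lambda$. Hence
\[ Z_1=2\chi_{(0,\infty)}(\Lambda)H_+,\qquad Z_2=2\chi_{(-\infty,0)}(\Lambda)H_- \]
have real parts $H_+$ and $H_-$, and $\|Z_1\|_2^2+\|Z_2\|_2^2=2\|H\|_2^2$. The contraction
\[ Q=e^{-\pi|\Lambda|}=\int\frac{\alpha_t}{\pi^2+t^2}\,dt \]
preserves adjoints and positivity. So $Z=(Z_1+QZ_2)\oplus(QZ_1+Z_2)$ satisfies $\re Z\geq H$ and $\|Z\|_2\leq2\sqrt2\,\|H\|_2$. Finally, with $\Log$ the principal logarithm,
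\[ z\mapsto e^{i\Lambda\Log z}Z_1+e^{i\Lambda\Log(-z)}Z_2 \]
is bounded and analytic in the upper half-plane, with boundary function $F_Z$.
\end{proof}

For $X\in\HS(\calH)$ with kernel $k(u,u')$, let $\Delta X\in\calT$ be obtained by restricting the kernel to $u'\geq u$. Part (i) of the next lemma is the tensor product argument of \cite[Section~3]{LP} in the present coordinates. Part (ii) is the familiar dyadic estimate for triangular truncation (compare~\cite{KwP}).

\begin{lemma}\label{lem:trunc}
(i) If $B\in\calB$ is Hilbert-Schmidt, then $\Delta B_+\oplus\Delta B_-\in\hyp$.

(ii) If $X\in\HS(\calH)$ and $\|\Pi_{(a,\infty)}X\Pi_{(-\infty,a]}\|\leq\gamma$ for all $a$, then
\[ \|X-\Delta X\|\leq m\gamma+2^{-m/2}\|X\|_2\qquad(m=1,2,\dots). \]
\end{lemma}

\begin{proof}
(i) Let $b_\pm$ be the kernel of $B_\pm$, and use the variables $u$ and $t=u'-u$. For $\varphi\in L^2(\R_+)$ of compact support, define $g\in L^2(dx/|x|)$ by
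\[ g(\pm e^u)=\int b_\pm(u,u+t)\overline{\varphi(t)}\,dt. \]
For $\psi\in C_c(\R)$, the number $g_\psi(x)=\int g(xe^u)\psi(u)\,du$ is the Hilbert-Schmidt inner product of $F_B(x)$ with the operator whose kernel is $\overline{\psi(u)}\varphi(t)$. Approximating this operator by finite rank operators, and noting that $\|F_B(x)\|_2\leq\|B\|_2$, we get $g_\psi\in H^\infty(\R)$. So $\hyp$ contains $M_{g_\psi}\int\varphi(t)V_t\,dt$, whose two kernels are $g_\psi(\pm e^u)\varphi(t)$. As $\psi$ runs through an approximate identity, these converge in $L^2$ to $g(\pm e^u)\varphi(t)$. Summing over an orthonormal basis of $L^2(\R_+)$ consisting of compactly supported functions $\varphi$ gives the kernels of $\Delta B_\pm$, again with convergence in $L^2$.

(ii) Divide $\R$ into $2^m$ consecutive intervals $J$ with $\|X\Pi_J\|_2^2=2^{-m}\|X\|_2^2$, and group them dyadically. Each of the $m$ levels contributes to $X-\Delta X$ a direct sum of blocks $\Pi_{J''}X\Pi_{J'}$, where $J'$ and $J''$ are the left and right halves of a group. Such a sum has norm at most $\gamma$. What remains is the direct sum of the operators $\Pi_J(X-\Delta X)\Pi_J$, each of norm at most $\|X\Pi_J\|_2$.
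\end{proof}

Simultaneous approximation in two norms is known for nest algebras \cite{KLW,Pi}. For $\calB$ a crude version suffices, and we obtain it from an operator form of the analytic cut-off functions used in the interpolation of Hardy spaces.

\begin{proposition}\label{prop:upper}
Let $N\geq1$. If $\|T\|_2\leq N$ and $\beta(T,\calL_M\cup\calL_S)\leq1$, then $\dist(T,\hyp)\leq35\log(eN)$.
\end{proposition}

\begin{proof}
Let $T'$ be the block diagonal part of $T$. As $L^2(\R_\pm)\in\calL_M$, we have $\|T-T'\|\leq1$. Thus $\beta(T',\calL_S)\leq2$, and Lemma~\ref{lem:nehari} gives $B\in\calB$ with $\|T'-B\|\leq2$.

Apply Lemma~\ref{lem:major} to $H=T'^*T'$, and let
\[ Y=(I+Z)^{-1}=\int_0^\infty e^{-t}e^{-tZ}\,dt\in\calB. \]
Since $\re Z\geq0$, both $Y$ and $I-Y=ZY$ are contractions. Also
\[ Y^*HY\leq Y^*(I+\re Z)Y=\re Y\leq I, \]
so $\|T'Y\|\leq1$. The operator $B'=B(I-Y)\in\calB$ therefore satisfies
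\[ \|T'-B'\|=\|T'Y+(T'-B)(I-Y)\|\leq3,\qquad
\|B'\|_2\leq(N+2)\,3N^2\leq9N^3. \]
Now Lemma~\ref{lem:trunc}(ii) applies to $B'_\pm$ with $\gamma=4$. Taking $m=\lceil2\log_2(9N^3)\rceil$ and using Lemma~\ref{lem:trunc}(i), we obtain
\[ \dist(T,\hyp)\leq1+3+4m+1\leq35+24\log_2N\leq35\log(eN).\qedhere \]
\end{proof}

\section{Hilbert-Schmidt operators far from $\para$}\label{sec:lower}

Let $E_a$ be multiplication by $e^{iau}$ on $\calH$. Conjugating by the Fourier transform, we take $\para$ to be the weak-star closed algebra on $\calH$ generated by $E_a$ and $S_b$ for $a,b\geq0$. The theorem of Katavolos and Power~\cite{KP1} then reads
\begin{equation}\label{eq:binest}
\para=\calT\cap\Alg\{E_aH^2(\R)\mid a\in\R\}.
\end{equation}
For $r>0$ let $h_r(u)=r/(r-iu)$ and
\[ Y_r=M_{h_r}h_r(D)=\int_0^\infty\!\!\int_0^\infty r^2e^{-r(a+b)}E_aS_b\,da\,db. \]
These are contractions in $\para$, with $\|Y_r\|_2\leq Cr$, which converge strongly to $I$ as $r\to\infty$. Since $|1-h_r(u)|\leq|u|/r$, every Schwartz function $f$ satisfies
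\begin{equation}\label{eq:rate}
\|(I-Y_r^*)f\|\leq(\|uf\|+\|f'\|)/r.
\end{equation}
Also $\beta_k(Y_rT,\para)\leq\beta_k(T,\para)$ for every $T$, because $P^\perp Y_r^{(k)}=P^\perp Y_r^{(k)}P^\perp$ for invariant $P$.

It is convenient to rotate the parameters. For $v=(\lambda,t)\in\R^2$, put
\[ W(v)=e^{iab/2}E_aS_b,\qquad a=(\lambda-t)/\sqrt2,\quad b=(\lambda+t)/\sqrt2. \]
Then
\[ W(v)W(v')=e^{i\omega(v,v')/2}W(v+v'),\qquad\omega(v,v')=\lambda't-\lambda t', \]
and $\para$ is the weak-star closed span of the $W(v)$ for $v$ in the cone $\Omega=\{(\lambda,t)\mid\lambda\geq|t|\}$.

Lower bounds for distances will come from the following functionals. Let $\Gamma\subseteq\R^2$ be a finite set such that no nonzero point of $\Gamma-\Gamma$ lies in $\Omega$. Choose $\delta>0$ so that these nonzero points have distance at least $\delta$ from $\Omega$, and distinct points of $\Gamma-\Gamma$ are at least $\delta$ apart. Choose a Schwartz function $g\geq0$ on $\R^2$, of integral $1$, whose Fourier transform vanishes outside the open disc of radius $\delta$. Fix a Schwartz unit vector $\xi\in\calH$, and define
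\begin{align*}
\sigma(X)&=\int g(z)\langle XW(z)\xi,W(z)\xi\rangle\,dz,\\
\rho_\Gamma(X)&=\frac1{|\Gamma|}\sum_{p,q\in\Gamma,\ p\neq q}\sigma\big(W(p)^*XW(q)\big).
\end{align*}

\begin{lemma}\label{lem:annih}
The normal functional $\rho_\Gamma$ annihilates $\para$ and has norm at most $2$. For nonzero $v\in\Gamma-\Gamma$,
\[ \rho_\Gamma(W(v))=\frac1{|\Gamma|}\sum_{p-q=v}e^{i\omega(v,q)/2}. \]
\end{lemma}

\begin{proof}
We have $\sigma(W(v))=\langle W(v)\xi,\xi\rangle\int g(z)e^{i\omega(v,z)}\,dz$, which is zero for $|v|\geq\delta$. The operator
\[ W(p)^*W(v)W(q)=e^{i\omega(v,q)/2}W(p)^*W(v+q) \]
is a scalar multiple of $W(v-(p-q))$. This gives the formula, and shows that $\rho_\Gamma(W(v))=0$ for $v\in\Omega$. Now $\rho_\Gamma$ is the difference of two positive functionals, given by the sum over all pairs and the sum over the pairs with $p=q$. The second is a state, and so is the first since $\rho_\Gamma(I)=0$.
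\end{proof}

To bound $\beta_k$ we need a model for the invariant subspaces of $\para^{(k)}$. For $k=1$ these were found in~\cite{KP1} by factorising a cocycle of inner functions. We also use a cocycle. By working along the axis of $\Omega$ rather than an edge, we can replace the factorisation by Bernstein's inequality, which applies equally well to matrices. For the rest of this section $P$ is the projection of $L^2(\R;\C^d)$ onto $H^2(\R;\C^d)$, and $S_t$ also denotes translation on this space.

\begin{lemma}\label{lem:model}
Let $K\in\Lat\para^{(k)}$. Then there are $0\leq d\leq k$ and Hermitian $d\times d$ matrices $A_0,A_1$, with $\|A_1\|\leq1$, with the following property. Put $A(x)=A_0+xA_1$, and define
\[ \partial_t\Phi_t(x)=i\Phi_t(x)A(x+t),\quad\Phi_0(x)=I,\qquad
\widetilde W(\lambda,t)=e^{i\lambda t/2}e^{i\lambda x}\Phi_t(x)S_t. \]
Then the Fourier transform of $\Phi_t$ is supported in $[-|t|,|t|]$, and for all finite sums,
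\[ \Big\|K^\perp\sum c_jW(v_j)^{(k)}K\Big\|=\Big\|P^\perp\sum c_j\widetilde W(v_j)P\Big\|. \]
\end{lemma}

\begin{proof}
We omit the superscript $(k)$. The subspaces $K_\lambda=W(\lambda,0)K$ decrease with $\lambda$, and $W(a,t)K_\lambda\subseteq K_{\lambda+a-|t|}$. So their intersection $K_\infty$ and their closed union $K_{-\infty}$ reduce every $W(v)$. The norm on the left is unchanged if we restrict to $K_{-\infty}\ominus K_\infty$ and replace $K$ by $K\ominus K_\infty$. If this space is zero we take $d=0$. Otherwise, the translates of the new $K$ have zero intersection and dense union. By the Lax-Phillips representation theorem \cite[Chapter~II]{LaP}, we may identify the space with $L^2(\R;\C^d)$ so that $W(\lambda,0)$ is multiplication by $e^{i\lambda x}$ and $K=H^2(\R;\C^d)$. Here $d\leq k$, since by the Stone-von Neumann theorem the group $W(\lambda,0)$ has spectral multiplicity $k$ on $\calH^{(k)}$.

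The unitary $W(0,t)S_{-t}$ commutes with every $e^{i\lambda x}$, so it is multiplication by a unitary matrix function, which we call $\Phi_t$. Since $K$ is invariant for $W(|t|,t)$ and $W(|t|,-t)$, both $e^{i|t|x}\Phi_t$ and $e^{i|t|x}\Phi_t^*$ are in $H^\infty$. This gives the support condition. By Bernstein's inequality $\Phi_t$ is smooth, with
\begin{equation}\label{eq:bern}
\|\Phi_t'\|_\infty\leq|t|,\qquad\|\Phi_t''\|_\infty\leq t^2.
\end{equation}
It remains to obtain the differential equation.

By \eqref{eq:bern} and the strong continuity of $W(0,t)$, the function $\Phi_t(x)$ is jointly continuous. The group law gives $\Phi_{s+t}(x)=\Phi_s(x)\Phi_t(x+s)$. Thus $\Theta(x)=\Phi_x(0)$ satisfies $\Theta(x)\Phi_t(x)=\Theta(x+t)$, and
\[ \Theta(x)\int\psi(t)\Phi_t(x)\,dt=\int\psi(t)\Theta(x+t)\,dt\qquad(\psi\in C_c^\infty(\R)). \]
Both integrals are $C^1$ in $x$. The first is invertible near any given $x$ if $\psi$ is a probability density supported close enough to $0$. Hence $\Theta$ is $C^1$, and we have a Hermitian matrix function
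\[ A(x)=-i\Theta(x)^*\Theta'(x)=\lim_{t\to0}\frac{\Phi_t(x)-I}{it}. \]
By \eqref{eq:bern} the quotients have first derivative bounded by $1$ and second derivative bounded by $|t|$. So $A$ is affine, with slope of norm at most $1$. Finally, $\partial_t\Phi_t(x)=\Theta(x)^*\Theta'(x+t)=i\Phi_t(x)A(x+t)$.
\end{proof}

Our first examples rest on the difference between $L^\infty$ and BMO along a line which meets $\Omega$ only at $0$. They are modelled on the failure of Nehari's theorem for big Hankel operators on the bidisc \cite{BT,Fe}.

\begin{proposition}\label{prop:log}
For each $n\geq1$ there is an operator $T$ on $\calH$ with
\[ \|T\|_2\leq Cn^4,\qquad\beta_1(T,\para)\leq6,\qquad\dist(T,\para)\geq\tfrac12(\log n-1). \]
\end{proposition}

\begin{proof}
Let $U=W(0,1)$ and
\[ T_0=\sum_{j=1}^n\frac{U^j+U^{-j}}j,\qquad T_1=\sum_{j=1}^n\frac{U^j-U^{-j}}j. \]
The classical bound $|\sum_{j\leq n}j^{-1}\sin j\theta|\leq1+\pi/2$ gives $\|T_1\|\leq6$. When $d=1$ in Lemma~\ref{lem:model}, $\Phi_t(x)$ is a constant multiple of $e^{iA_1tx}$ for each $t$. So one of $\widetilde W(0,\pm1)$ leaves $H^2(\R)$ invariant. Thus each $K\in\Lat\para$ is invariant for $U$ or $U^{-1}$, and hence for $T_0+T_1$ or $T_0-T_1$. It follows that $\beta_1(T_0,\para)\leq6$.

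Take $\Gamma=\{(0,j)\mid j=1,\dots,2n\}$ and $\delta=1/2$, with $g$ independent of $n$. By Lemma~\ref{lem:annih}, $\rho_\Gamma(U^{\pm j})=1-j/(2n)\geq1/2$ for $1\leq j\leq n$, so $\rho_\Gamma(T_0)\geq\log n$. By \eqref{eq:rate},
\[ \|(I-Y_r^*)W(p)W(z)\xi\|\leq C(n+|z|)/r\qquad(p\in\Gamma). \]
Since $\|T_0\|\leq2n$, the definition of $\rho_\Gamma$ gives $|\rho_\Gamma((I-Y_r)T_0)|\leq Cn^3/r$. Choose $r=Cn^3$ and $T=Y_rT_0$.
\end{proof}

When $d>1$ the matrix $A_1$ may be indefinite, and this argument breaks down. Instead we use a lacunary sequence of frequencies pointing in distinct directions. The slope of an eigenvalue of $A(x)$ can be close to only one of these directions at a time. Given positive integers $k$ and $n$, put
\[ L=32kn^4,\qquad t_j=L^j,\qquad s_j=\frac j{2n}\qquad(1\leq j\leq n). \]

\begin{lemma}\label{lem:hankel}
Let $B(x)=B_0+xB_1$, where $B_0,B_1$ are Hermitian $d\times d$ matrices, $d\leq k$ and $\|B_1\|\leq1$. Let $G_j(x)=\exp\big(it_j(B(x)-s_jx)\big)$ and $G=\sum_{j=1}^nG_j$. Then
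\[ \|P^\perp M_GP\|\leq Ck^{3/2}\sqrt n. \]
\end{lemma}

\begin{proof}
By the theorems of Nehari and Fefferman, the norm of a scalar Hankel operator is at most a constant times the BMO norm of its symbol (see~\cite{Ga}). Applying this to each entry, we see that it suffices to find, for each bounded interval $J$, a matrix $G_J$ with
\begin{equation}\label{eq:bmo}
\frac1{|J|}\int_J\|G(x)-G_J\|\,dx\leq C\sqrt{kn}.
\end{equation}
Since $G_j$ is Lipschitz with constant $2t_j$, the sum of the terms with $t_j|J|\leq1$ varies by at most $3$ on $J$. At most one $j$ has $1<t_j|J|\leq L$, and $\|G_j\|_\infty=1$. Write $\sum'$ for the sum over the remaining indices, for which $t_j|J|>L$.

Let $\mu_1(x)\geq\dots\geq\mu_d(x)$ be the eigenvalues of $B(x)$. The squared Hilbert-Schmidt norm of $\sum'G_j(x)$ is $\sum_l|\sum'_je^{it_j(\mu_l(x)-s_jx)}|^2$. So \eqref{eq:bmo} will follow once we show, for each $\mu=\mu_l$, that
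\begin{equation}\label{eq:scalar}
\int_J\Big|{\sum}'e^{i\psi_j}\Big|^2\leq Cn|J|,\qquad\text{where }\psi_j(x)=t_j(\mu(x)-s_jx).
\end{equation}
Each $\mu_l$ is Lipschitz with constant $1$. Moreover $\mu_1+\dots+\mu_l$ is convex, being the maximum of the traces of the compressions of $B(x)$ to $l$-dimensional subspaces. Hence the right derivative $\mu'$ exists, takes values in $[-1,1]$, and has total variation at most $4k$.

Let
\[ \chi_j(y)=\min\big(1,\max(0,8n|y-s_j|-1)\big). \]
For each $y$ there is at most one $j$ with $\chi_j(y)\neq1$. So it is enough to prove \eqref{eq:scalar} with $\chi_j(\mu')e^{i\psi_j}$ in place of $e^{i\psi_j}$. The diagonal terms contribute at most $n|J|$. For $h<j$ we have
\[ \psi_j'-\psi_h'=t_jq(\mu'),\qquad q(y)=y-s_j-L^{h-j}(y-s_h). \]
If $|y|\leq1$ and $\chi_j(y)\neq0$, then $|q(y)|\geq1/(8n)-2/L\geq1/(16n)$. Thus $\eta=\chi_h\chi_j/q$, taken to be zero where $\chi_j$ is, has supremum and Lipschitz constant at most $Cn^2$ on $[-1,1]$. So $\eta(\mu')$ has supremum and total variation at most $Ckn^2$, and integration by parts gives
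\[ \Big|\int_J\chi_h(\mu')\chi_j(\mu')e^{i(\psi_j-\psi_h)}\Big|
=\frac1{t_j}\Big|\int_J\eta(\mu')\big(e^{i(\psi_j-\psi_h)}\big)'\Big|
\leq\frac{Ckn^2}{t_j}\leq\frac{C|J|}{n^2}. \]
There are fewer than $n^2$ off-diagonal terms, and \eqref{eq:scalar} follows.
\end{proof}

In the next proof $\rho_\Gamma$ plays the part of a Riesz product.

\begin{proposition}\label{prop:lacunary}
For all $k,n\geq1$ there is a Hilbert-Schmidt operator $T$ on $\calH$ with
\[ \beta_k(T,\para)\leq Ck^{3/2}\sqrt n,\qquad\dist(T,\para)\geq n/5. \]
In particular, $\para$ is not $k$-hyperreflexive for any $k$.
\end{proposition}

\begin{proof}
Let $v_j=t_j(-s_j,1)$ and $X_\eps=\sum_{j=1}^nW(\eps v_j)$ for $\eps>0$. Fix $K\in\Lat\para^{(k)}$ and use the model of Lemma~\ref{lem:model}. The $t$-derivative of $\Phi_t(x)e^{-itA(x)}$ has norm at most $|t|$, so
\[ \|\Phi_t(x)-e^{itA(x)}\|\leq t^2/2. \]
If $|\lambda|\leq|t|$, then $\Psi=e^{i\lambda x}\Phi_t$ has Fourier transform supported in $[-2|t|,2|t|]$. Hence $P^\perp M_\Psi P=P^\perp M_\Psi P'$, where $P'$ is the projection onto the functions with frequencies in $[0,2|t|]$. Now $S_t$ commutes with $P$ and $P'$, and $\|(S_t-I)P'\|\leq2t^2$. Since also $|e^{i\lambda t/2}-1|\leq t^2/2$, we get
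\[ \big\|P^\perp\big(\widetilde W(\lambda,t)-e^{i(\lambda x+tA(x))}\big)P\big\|\leq3t^2. \]
For $(\lambda,t)=\eps v_j$ the exponential is $G_j(\eps x)$, with $B_0=\eps A_0$ and $B_1=A_1$. Dilating a symbol does not change the norm of its Hankel operator, and the bounds do not depend on $K$. So Lemma~\ref{lem:hankel} gives
\[ \beta_k(X_\eps,\para)\leq Ck^{3/2}\sqrt n+3\eps^2\sum_jt_j^2. \]

Let $\Gamma$ be the set of sums of subsets of $\{\eps v_1,\dots,\eps v_n\}$. The sums of two distinct subsets differ by $\eps\sum_{h\leq j}c_hv_h$ for some $j$, where $c_h\in\{0,\pm1\}$ and $c_j\neq0$. As $\sum_{h<j}t_h\leq t_j/31$, the first coordinate of this vector is strictly smaller in modulus than the second. So $|\Gamma|=2^n$ and Lemma~\ref{lem:annih} applies. At least $2^{n-1}$ pairs satisfy $p-q=\eps v_j$, and the phases $\omega(\eps v_j,q)$ tend to zero with $\eps$. Hence
\[ \liminf_{\eps\to0}\re\rho_\Gamma(X_\eps)\geq n/2. \]
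Take $T=Y_rX_\eps$, first choosing $\eps$ small and then $r$ large.
\end{proof}

\section{Reflexivity and hyperreflexivity}

Let $\pi$ be as in \eqref{eq:decomp}, and let $\pi'=\pi_+^{(m_+)}\oplus\pi_-^{(m_-)}$.

\begin{lemma}\label{lem:structure}
We have $\alg_\pi=\alg_{\pi'}\oplus\alg_{\pi_0}$. If $m_+,m_-\geq1$, then
\[ \alg_{\pi'}=\{A_+^{(m_+)}\oplus A_-^{(m_-)}\mid A\in\hyp\}. \]
If just one multiplicity $m$ is nonzero, then $\alg_{\pi'}=\calT^{(m)}$.
\end{lemma}

\begin{proof}
The projection onto the space of $\pi_0$ is the strong limit of $r^{-1}\int_0^rM^\pi_\lambda\,d\lambda$ as $r\to\infty$, so it lies in $\alg_\pi$. This proves the first assertion. The second holds because ampliation is a weak-star homeomorphism of $B(\calH)\oplus B(\calH)$ onto a von Neumann algebra.

A function in $H^1(\R)$ which vanishes on a half-line is zero, so the functions $e^{i\lambda x}$, $\lambda\geq0$, have weak-star dense span in $L^\infty(\R_\pm)$. Thus $\alg_{\pi_\pm}$ contains all multiplication operators. It therefore contains the operators with kernels $g(u)\varphi(u'-u)$, for $g\in C_c(\R)$ and $\varphi\in C_c(0,\infty)$, and hence all Hilbert-Schmidt operators in $\calT$. Each $X\in\calT$ is the weak-star limit of the operators $Y_rX$, so $\alg_{\pi_\pm}=\calT$.
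\end{proof}

We shall use the standard dual description
\begin{equation}\label{eq:dual}
\beta_k(T,\alg)=\sup\{|\rho(T)|\mid\rho\in\alg_\perp,\ \|\rho\|\leq1,\ \rank\rho\leq k\},
\end{equation}
where $\alg_\perp$ is the preannihilator of $\alg$ in the trace class. Indeed, both sides equal the supremum of $|\langle T^{(k)}f,g\rangle|$ over vectors of norm at most $1$ with $g\perp\alg^{(k)}f$.

Let $R_\eps f(u)=\eps^{-1/2}f(u/\eps)$, a unitary operator on $\calH$. The next result transfers the examples of Section~\ref{sec:lower} to $\alg_\pi$, and needs no description of $\Lat\alg_\pi$.

\begin{proposition}\label{prop:transfer}
Suppose that $1\leq m_+<\infty$ and $m_-\geq1$. Let $T$ be a compact operator on $\calH$, and let $T_\eps=(R_\eps TR_\eps^*)^{(m_+)}\oplus0\oplus0$. Then for every $k$,
\begin{align}
\limsup_{\eps\to0}\beta_k(T_\eps,\alg_\pi)&\leq\beta_{km_+}(T,\para),\label{eq:t1}\\
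\liminf_{\eps\to0}\dist(T_\eps,\alg_\pi)&\geq\dist(T,\para).\label{eq:t2}
\end{align}
\end{proposition}

\begin{proof}
Let $\eps\to0$ along a sequence, and let $\rho_\eps\in(\alg_\pi)_\perp$ have norm at most $1$ and rank at most $k$. The functionals
\[ \rho_\eps'(X)=\rho_\eps\big((R_\eps XR_\eps^*)^{(m_+)}\oplus0\oplus0\big) \]
have norm at most $1$ and rank at most $km_+$. Passing to a subsequence, we may assume that they converge on compact operators to a normal functional $\rho$. This obeys the same two bounds, since a bound on the rank is expressed by the vanishing of determinants of matrix coefficients. As $\rho_\eps(T_\eps)\to\rho(T)$, inequality \eqref{eq:t1} will follow from \eqref{eq:dual} if $\rho$ annihilates $\para$.

Fix $a,b\geq0$ and $r>0$. Let $g_\eps(z)=e^{ia\zeta}h_r(\zeta)$, where $\zeta=\eps^{-1}\Log z$. Then $g_\eps\in H^\infty(\R)$, and $|g_\eps|\leq r\eps/\pi$ on the negative axis. The operator
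\[ A=M_{g_\eps}\int_0^\infty re^{-rs}V_{\eps(s+b)}\,ds\in\hyp \]
has $A_+=R_\eps E_aY_rS_bR_\eps^*$ and $\|A_-\|\leq r\eps/\pi$. By Lemma~\ref{lem:structure}, $\rho_\eps$ annihilates $A_+^{(m_+)}\oplus A_-^{(m_-)}\oplus0$, so $|\rho'_\eps(E_aY_rS_b)|\leq r\eps/\pi$. Since $Y_r$ is compact, $\rho(E_aY_rS_b)=0$. Letting $r\to\infty$ gives $\rho(E_aS_b)=0$, as required.

For \eqref{eq:t2}, we first observe that if $A\in\calB$ and $f,g\in\calH$ have compactly supported Fourier transforms, then
\begin{equation}\label{eq:cont}
\langle A_+f,g\rangle=\langle A_-e^{-\pi D}f,e^{\pi D}g\rangle.
\end{equation}
Indeed, the functions $\langle F_A(e^\zeta)f,g\rangle$ and $\langle A_+e^{-i\zeta D}f,e^{-i\bar\zeta D}g\rangle$ are bounded and analytic in the strip $0<\operatorname{Im}\zeta<\pi$. Their boundary values agree on the lower edge, and hence on the upper edge, along which both are continuous. Evaluating at $i\pi$ gives $\langle A_-f,g\rangle=\langle A_+e^{\pi D}f,e^{-\pi D}g\rangle$, which is equivalent to \eqref{eq:cont}.

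Now let $\gamma$ exceed the left side of \eqref{eq:t2}. By Lemma~\ref{lem:structure}, along a sequence $\eps\to0$ there are $A^\eps\in\hyp$ with
\[ \|T-R_\eps^*A_+^\eps R_\eps\|\leq\gamma,\qquad\|A_-^\eps\|\leq\gamma. \]
Let $X$ be a weak-star cluster point of the operators $R_\eps^*A_+^\eps R_\eps\in\calT$. Then $X\in\calT$ and $\|T-X\|\leq\gamma$. Suppose that $\hat f$ and $\hat g$ have compact supports in $[a+\delta,\infty)$ and $(-\infty,a]$ respectively, where $\delta>0$. By \eqref{eq:cont},
\[ |\langle A_+^\eps R_\eps f,R_\eps g\rangle|\leq\gamma e^{-\pi\delta/\eps}\|f\|\,\|g\|, \]
so $\langle Xf,g\rangle=0$. Thus $X$ leaves each $E_aH^2(\R)$ invariant, and $X\in\para$ by \eqref{eq:binest}.
\end{proof}

We can now prove the main results. For $N\geq1$, let
\[ \kappa(N)=\sup\{\dist(T,\hyp)\mid\beta(T,\Lat\hyp)\leq1,\ \|T\|_2\leq N\}. \]

\begin{theorem}\label{thm:sharp}
The estimate \eqref{eq:main} holds for every Hilbert-Schmidt operator on $L^2(\R)$. Moreover, there is $c>0$ such that
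\[ c\log(eN)\leq\kappa(N)\leq35\log(eN)\qquad\text{for all }N\geq1. \]
\end{theorem}

\begin{proof}
The upper bound for $\kappa$ follows from Proposition~\ref{prop:upper}. For \eqref{eq:main} we may assume that $T\neq0$. Apply the proposition to $T/\gamma$, where $\gamma>0$ and $\beta\leq\gamma\leq\|T\|_2$. Take $\gamma=\beta$ if $\beta>0$, and let $\gamma\to0$ otherwise.

For the lower bound, apply Proposition~\ref{prop:transfer}, with $\pi=\pi_+\oplus\pi_-$ and $k=1$, to the operator of Proposition~\ref{prop:log}. For small $\eps$ we have
\[ \|T_\eps\|_2\leq Cn^4,\qquad\beta_1(T_\eps,\hyp)\leq7,\qquad\dist(T_\eps,\hyp)\geq\tfrac12\log n-1. \]
Hence $\kappa(Cn^4)\geq(\log n-2)/14$ for every $n$. Since $\kappa$ is nondecreasing and $\kappa(1)>0$, the result follows.
\end{proof}

\begin{remark}
The algebra $\hyp$ contains a bounded sequence of Hilbert-Schmidt operators $X_n$ converging strongly to $I$ (see \cite[Proposition~8]{LP}). If $T\in\Alg(\calL_M\cup\calL_S)$, then \eqref{eq:main} gives $TX_n\in\hyp$, and so $T\in\hyp$. In this way Theorem~\ref{thm:sharp} contains the reflexivity theorem of~\cite{LP}.
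\end{remark}

\begin{theorem}\label{thm:class}
Let $\pi$ be a strongly continuous unitary representation of the connected $ax+b$ group on a separable Hilbert space, with multiplicities $m_\pm$ as in \eqref{eq:decomp}. Then $\alg_\pi$ is reflexive, and the following are equivalent.

(i) $\dist(T,\alg_\pi)\leq9\beta_1(T,\alg_\pi)$ for every bounded operator $T$.

(ii) $\alg_\pi$ is $k$-hyperreflexive for some $k$.

(iii) $\min(m_+,m_-)$ is $0$ or $\infty$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Suppose that (ii) holds and (iii) fails. The antiunitary map $f(x)\mapsto\overline{f(-x)}$ commutes with $M_\lambda$ and $V_t$ and interchanges $L^2(\R_+)$ and $L^2(\R_-)$. So passing to the conjugate representation interchanges $m_+$ and $m_-$, and we may assume that $1\leq m_+<\infty$ and $m_-\geq1$. By Proposition~\ref{prop:transfer}, $\dist(T,\para)$ is bounded by a fixed multiple of $\beta_{km_+}(T,\para)$ for all compact $T$. This contradicts Proposition~\ref{prop:lacunary}.

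Next, let $\calM_0$ be the abelian von Neumann algebra generated by $\pi_0$, and let
\[ \calM=B(\calH)^{(m_+)}\oplus B(\calH)^{(m_-)}\oplus\calM_0\supseteq\alg_\pi. \]
Assume (iii). We claim that $\dist(T,\alg_\pi)=\beta_1(T,\alg_\pi)$ for $T\in\calM$. By Lemma~\ref{lem:structure} we may treat $\pi'$ and $\pi_0$ separately. On $\calM_0$, and on $B(\calH)^{(\infty)}\oplus B(\calH)^{(\infty)}$, every normal functional of norm $1$ has the form $X\mapsto\langle Xf,g\rangle$ for unit vectors $f,g$. So for $\pi_0$, and for $\pi'$ when $m_+=m_-=\infty$, the claim follows from \eqref{eq:dual} and the Hahn-Banach theorem. In the remaining case $\alg_{\pi'}$ is an ampliation of $\calT$, and the claim follows from Arveson's formula $\dist(X,\calT)=\beta_1(X,\calT)$ \cite{Ar}.

A von Neumann algebra with injective commutant, in particular one of type~I, is hyperreflexive with constant at most $4$ \cite{Ch}. So for arbitrary $T$ there is $T'\in\calM$ with $\|T-T'\|\leq4\beta_1(T,\calM)\leq4\beta_1(T,\alg_\pi)$. Then
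\[ \dist(T,\alg_\pi)\leq\|T-T'\|+\beta_1(T',\alg_\pi)
\leq2\|T-T'\|+\beta_1(T,\alg_\pi), \]
which gives (i).

It remains to prove reflexivity when $m_+,m_-\geq1$. Any $T\in\Alg\Lat\alg_\pi$ lies in the reflexive algebra $\calM$, so $T=T_+^{(m_+)}\oplus T_-^{(m_-)}\oplus T_0$. Restricting to one copy of $\pi_+\oplus\pi_-$ gives $T_+\oplus T_-\in\Alg\Lat\hyp=\hyp$. Restricting to $\pi_0$, which satisfies (iii), gives $T_0\in\alg_{\pi_0}$. So $T\in\alg_\pi$ by Lemma~\ref{lem:structure}.
\end{proof}

\begin{remark}
For $k\geq2$, the function obtained from $\kappa$ by using $\beta_k$ in place of $\beta_1$ is at most $35\log(eN)$, and it is unbounded by Propositions~\ref{prop:lacunary} and~\ref{prop:transfer}. We have not determined its exact order of growth.
\end{remark}

\end{document}
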